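\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mE}{\mathscr E}
\newcommand{\mG}{\mathscr G}
\newcommand{\mK}{\mathscr K}
\newcommand{\mL}{\mathscr L}
\newcommand{\mM}{\mathscr M}
\newcommand{\mO}{\mathscr O}
\newcommand{\mP}{\mathscr P}
\newcommand{\mY}{\mathscr Y}
\newcommand{\mZ}{\mathscr Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Beam hardening and a single scan]{Exact correction of beam hardening from a single scan in X-ray tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polychromatic X-ray scan records one number per line, while an object made of $m$ materials is described by $m$ densities. Treating the data as linear causes beam-hardening and metal artifacts, and the standard way to separate the materials is to scan with $m$ different spectra. We show that in three dimensions one spectrum generically suffices, for every $m$, under a condition that we verify for tube spectra. Take any piecewise smooth object and perturb the density of one material by almost any element of a fixed finite dimensional space. Then the scan determines all $m$ densities among all piecewise smooth objects. For two materials, the spectrum and the attenuation curves may be unknown as well, and the only ambiguity is a relabeling of the energy. We also prove generic Lipschitz stability in the same norms as for the linear X-ray transform.
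\end{abstract}

\maketitle

\section{Introduction}

In X-ray computed tomography (CT), one measures the loss of intensity of beams sent through an object. If all photons have the same energy, the measurement gives the X-ray transform
\[
Xf(L)=\int_L f\,ds
\]
of the attenuation coefficient, which is inverted by filtered back-projection, see \cite{Na}. Actual sources emit a range of energies $E$, and the attenuation $f_E$ depends on $E$. Following Alvarez and Macovski \cite{AM}, we write
\[
f_E(x)=\mu(E)\cdot f(x)=\sum_{j=1}^m\mu_j(E)f_j(x),
\]
where $\mu_j$ is the attenuation curve of the $j$-th material (soft tissue, bone, a metal) and $f_j$ is its density. If $\eta$ is the normalized spectrum, Beer's law gives the data
\begin{equation}\label{eqdata}
P(L)=-\ln F(Xf(L)),\qquad F(u)=\int e^{-\mu(E)\cdot u}\,d\eta(E),\quad u\in\R^m .
\end{equation}
The nonlinearity of $P$ in $f$ is called beam hardening. It is especially strong for metals, where back-projection of $P$ produces streaks.

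The streaks are by now well understood. Park, Choi and Seo \cite{PCS} located them using wave front sets. Palacios, Uhlmann and Wang \cite{PUW} showed that they are conormal distributions created by the interaction of singularities in the sinogram, found their order, and studied filters that weaken them. This analysis was extended to non-convex metals \cite{WZ}, higher dimensions \cite{Chi}, general spectra \cite{Ka} and cone beam data \cite{WK}. Behind these works lies the question whether the artifacts can be removed exactly, that is, \emph{whether the single function $P$ determines $f$}.

For $m=1$ it does, because $F$ is monotone; see \cite{LVFP} for a provable algorithm. For $m\ge2$, the uniqueness theory of spectral CT uses several spectra and inverts the data line by line \cite{AM,BT}. For one spectrum, the closest results we know are the following. Wang \cite{Wa} proved in the plane that a polynomial nonlinearity is determined by the streaks of two strictly convex pieces of a homogeneous metal, when the tissue does not harden the beam. Chen and Pananjady \cite{CP} proved injectivity in a finite dimensional model with specially designed measurement vectors, and left open the case of line integrals. There are also numerical methods that estimate the nonlinearity from the scan itself \cite{GD}, in particular by enforcing consistency conditions on three dimensional data \cite{Ab,Wu}. To our knowledge, there is no uniqueness theorem for \eqref{eqdata} with two or more unknown variable densities.

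In this work we prove such a theorem in $\R^3$. Some objects must be excluded, since spherically symmetric ones are not determined by $P$. We start from an arbitrary piecewise smooth $f$ and add $p\,\omega$ to the first density, where $\omega$ is a fixed cut-off function and $p$ is a polynomial whose degree is bounded in terms of $m$. The interfaces and the other densities are not changed, so a homogeneous metal stays homogeneous. For Lebesgue almost every $p$, \emph{no other piecewise smooth object has the same data}, see Theorem \ref{main1}. The competing object need not be generic, positive or close to the true one. The number of materials is arbitrary, and the hypothesis on $(\eta,\mu)$ allows characteristic lines and absorption edges. Theorem \ref{main2} shows that for two materials one does not need to know $\eta$ or $\mu$: the data determine $\eta$ and $f_E$ up to a relabeling of $E$. It also covers an unknown spectrum for any number of materials whose curves are given by splines. In Theorem \ref{main3} we prove that near a generic object, which may contain metal, the inversion is Lipschitz stable from $L^2$ to $H^{-1/2}$.

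The proof uses John's equation \cite{Jo}, which each $Xf_j$ satisfies on the four dimensional space of lines. Two objects with the same data give a nonlinear relation between solutions of this equation. A count of Taylor coefficients, in the spirit of Thom's transversality theorem \cite{GG}, shows that for generic $p$ the linearization of this relation and of its consequences must admit a polarization at every characteristic covector. The quadratic interaction of two such waves must then cancel. Since $F$ is strictly convex, the interaction is a Lorentzian form, and this forces all the polarizations to coincide. Thus the quadratic interaction that creates the streaks in \cite{PUW} is also what separates the materials. The idea that the interaction of waves can help in an inverse problem is due to Kurylev, Lassas and Uhlmann \cite{KLU}, and was brought to beam hardening in \cite{Wa}.

We remark that the method needs a four dimensional family of lines. It does not settle uniqueness in the plane or for sources on a curve, and it does not give an explicit description of the exceptional polynomials.

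Section \ref{secpre} fixes the setting. Section \ref{secrel} contains the counting argument, which is applied in Section \ref{secnon} to the nonlinear interaction. The uniqueness theorems are proved in Section \ref{secuni} and the stability theorem in Section \ref{secsta}. In Appendix \ref{secapp} we verify the hypotheses on the spectrum.

\section{Preliminaries}\label{secpre}

A \emph{model} is a pair $(\eta,\mu)$, where $\eta$ is a probability measure on an interval $J=[E_-,E_+]$ and $\mu:J\to\R^m$ is a bounded Borel function whose components are linearly independent in $L^2(\eta)$. Its \emph{response function} $F$, defined in \eqref{eqdata}, is entire, and the Hessian $F''$ is positive definite on $\R^m$. We think of the first material as soft tissue and assume throughout that
\begin{equation}\tag{A1}
\text{$\mu_1$ is positive, continuous and strictly decreasing on $J$.}
\end{equation}
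We put $e=(1,0,\dots,0)$, and $\p_c=c\cdot\nabla$ for $c\in\R^m$. The following lemma says that adding a variable amount of one absorber separates the materials. A discrete version of this idea is used in \cite{CP}.

\begin{lemma}\label{lmspan}
Consider any model, and suppose that $c\cdot\mu$ is continuous and injective on $J$.
\begin{enumerate}
\item If $F(u+tc)=F(v+tc)$ for all $t\in\R$, then $u=v$.
\item For every $u$, the vectors $\p_c^j\nabla F(u)$, $j\ge0$, span $\R^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Polynomials in $c\cdot\mu$ are dense in $C(J)$. In (1) they are all annihilated by the measure $(e^{-\mu\cdot u}-e^{-\mu\cdot v})\eta$, so $\mu\cdot(u-v)=0$ in $L^2(\eta)$. If $\lambda$ is orthogonal to the vectors in (2), they are annihilated by $(\lambda\cdot\mu)e^{-\mu\cdot u}\eta$, so $\lambda\cdot\mu=0$ in $L^2(\eta)$.
\end{proof}

Let $\Omega\subset\R^3$ be a nonempty bounded open set, and let $\mM$ be the manifold of lines that meet $\Omega$, with the measure invariant under rigid motions. It is connected, because the lines through a point form a connected set and any two points lie on a line. If $R=\sup_\Omega|x|$, the set
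\begin{equation}\label{eqshort}
\mM_\delta=\{L\in\mM:\operatorname{dist}(L,0)>R-\delta\},\qquad\delta>0,
\end{equation}
is open and nonempty. Its lines meet $\Omega$ in length $O(\delta^{1/2})$, and for small $\delta$ they miss any given compact subset of $\Omega$.

We assign coordinates $z\in\R^4$ to the line $\{(z_1+tz_3,z_2+tz_4,t):t\in\R\}$. Permuting the axes gives three charts that cover $\mM$. We have
\[
Xf(z)=\rho(z)\int f(z_1+tz_3,z_2+tz_4,t)\,dt,\qquad\rho=(1+z_3^2+z_4^2)^{1/2}.
\]
Differentiation gives John's equation, valid in the sense of distributions:
\begin{equation}\label{eqjohn}
\mL Xf=0,\qquad\mL=\rho\,q(\p)\,\rho^{-1},\qquad q(\xi)=\xi_1\xi_4-\xi_2\xi_3 .
\end{equation}
Let $Q=\{\xi\in\R^4\setminus0:q(\xi)=0\}$. The form $q$ is irreducible, and a polynomial that vanishes on a nonempty open subset of $Q$ is divisible by $q$. In particular, no such subset lies in a hyperplane. We write $D_\xi=\nabla q(\xi)\cdot\p_z$.

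If $T$ is a differential operator of order at most $r$, its \emph{symbol} $\sigma(z,\xi)$ is obtained by replacing $\p$ with $\xi$ in the terms of order $r$. Let $T^{[0]}=T$ and $T^{[l+1]}=[\mL,T^{[l]}]$, where $\mL$ acts on each component of a vector. Then
\begin{equation}\label{eqcomm}
\begin{gathered}
T^{[l]}\text{ has order at most }r+l\text{ and symbol }D_\xi^l\sigma(z,\xi),\\
T^{[l]}w=\mL^lTw\quad\text{whenever }\mL w=0 .
\end{gathered}
\end{equation}

By an \emph{object} we mean a finite sum $f=\sum_k\phi_k\chi_{D_k}$ that vanishes outside $\Omega$. Here $\phi_k\in C^\infty(\R^3;\R^m)$, and each $D_k$ is a bounded Lipschitz domain whose boundary is smooth away from finitely many compact smooth arcs. No convexity is assumed. A line in $\mM$ is \emph{regular} for $f$ if $Xf$ is smooth near it.

\begin{lemma}\label{lmreg}
If $f$ is an object, then almost every line is regular, and $Xf\in W^{1,1}_{\mathrm{loc}}(\mM)$.
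\end{lemma}
\begin{proof}
The lines that meet an arc or are tangent to the smooth part of a boundary lie in countably many three dimensional families. All other lines are regular by the implicit function theorem.

For fixed $(z_3,z_4)$, the first derivatives of $\rho^{-1}Xf$ are the push-forwards of the measures $\p_if$ and $x_3\p_if$, $i=1,2$, under the projection along $(z_3,z_4,1)$. These finite measures have densities with respect to volume and to area on the $\p D_k$. By Fubini's theorem, almost every direction is tangent to the boundaries only on a set of area zero. For such directions the push-forwards are $L^1$ functions, with uniformly bounded norms.
\end{proof}

Fix $\omega\in C^\infty(\R^3)$ such that $\omega\ge0$, $\omega=0$ outside $\Omega$, and every line in $\mM$ meets $\{\omega>0\}$. For example, $\omega$ may be positive only in a thin layer along $\p\Omega$. Let $\mP_d$ be the space of real polynomials on $\R^3$ of degree at most $d$. For $p\in\mP_d$ we set
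\[
f_p=f+p\,\omega\,e,\qquad\tau_p=X(p\,\omega),\qquad\text{so that}\quad Xf_p=Xf+\tau_pe .
\]

Let $H_N$ be the space of real polynomials $Y$ on $\R^4$ of degree at most $N$ with $q(\p)Y=0$. Its homogeneous part of degree $k$ is dual to that of $\R[\xi]/(q)$ and has dimension $(k+1)^2$. Hence
\begin{equation}\label{eqdim}
\dim H_N>N^3/3 .
\end{equation}
If $w$ is smooth and $\mL w=0$, the Taylor polynomial of degree $N$ of $w/\rho$ at $z^0$, as a function of $z-z^0$, belongs to $H_N$. We denote it by $j^Nw(z^0)$.

\begin{lemma}\label{lmonto}
If $d\ge2N$ and $z^0\in\mM$, then $p\mapsto j^N\tau_p(z^0)$ maps $\mP_d$ onto $H_N$.
\end{lemma}
\begin{proof}
A nonzero linear functional on $H_N$ has the form $Y\mapsto S(\p)Y(0)$, where $\deg S\le N$ and $q$ does not divide $S$. Therefore
\[
S(\xi_1,\xi_2,t\xi_1,t\xi_2)=\sum_\beta s_\beta(t)\,\xi_1^{\beta_1}\xi_2^{\beta_2}
\]
is not identically zero. Write the line $z^0$ as $(\gamma(t),t)$, and points of $\R^3$ as $(x',t)$. The value of the functional on $j^N\tau_p(z^0)$ is
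\[
\sum_\beta\int s_\beta(t)\,\p_{x'}^\beta(p\,\omega)(\gamma(t),t)\,dt .
\]
Choose $\alpha$ of maximal length with $s_\alpha\ne0$, and let $p=s_\alpha(t)(x'-\gamma(t))^\alpha\in\mP_{2N}$. The value is then $\alpha!\int s_\alpha(t)^2\omega(\gamma(t),t)\,dt>0$. So no nonzero functional annihilates the range.
\end{proof}

\section{Differential relations for generic objects}\label{secrel}

Put $n=m+1$. By \eqref{eqdim}, a solution of John's equation has about $N^3/3$ free Taylor coefficients up to order $N$. We first show that $n$ solutions which satisfy $n$ further independent equations have only $O(N^2)$.

\begin{lemma}\label{lmcount}
Let $T_1,\dots,T_n$ be differential operators with smooth coefficients near $z^0$, taking $\R^n$-valued functions to scalar functions. Let $T_i$ have order at most $r_i\le m$ and symbol $\sigma_i$. Suppose that the row vectors $D_\xi^{l_i}\sigma_i(z^0,\xi)$, $1\le i\le n$, are linearly independent for some $\xi\in Q$ and some $0\le l_i\le m$. Then for $N>3m$, the space of $Y\in H_N^n$ with
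\[
T_i\big(\rho(z)Y(z-z^0)\big)=O(|z-z^0|^{N-m+1}),\qquad1\le i\le n,
\]
has dimension at most $C_mN^2$, where $C_m$ depends only on $m$.
\end{lemma}
\begin{proof}
Let $M(\xi)$ be the polynomial matrix with rows $D_\xi^{l_i}\sigma_i(z^0,\xi)$. Its determinant $\Delta(\xi)$ is homogeneous of degree $\nu\le2mn$ and is not divisible by $q$. Let $Y\ne0$ belong to the space, and let $Y^{(k)}$, of degree $k$, be its lowest nonzero homogeneous part. By \eqref{eqcomm},
\[
T_i^{[l_i]}\big(\rho(z)Y(z-z^0)\big)=O(|z-z^0|^{N-3m+1}).
\]
If $k\le N-3m$, the terms of degree $k-r_i-l_i$ give $M(\p)Y^{(k)}=0$. Multiplying by the adjugate matrix, we see that each component of $Y^{(k)}$ is annihilated by both $q(\p)$ and $\Delta(\p)$.

The homogeneous polynomials of degree $k$ with this property are dual to the degree $k$ part of $\R[\xi]/(q,\Delta)$. Multiplication by $\Delta$ is injective on $\R[\xi]/(q)$, so this part has dimension
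\[
(k+1)^2-(k+1-\nu)_+^2\le2\nu(k+1).
\]
We filter the space by the order of vanishing of $Y$. The degrees $k\le N-3m$ contribute at most $2n\nu(N+1)^2$ to its dimension, and the other degrees at most $3mn(N+1)^2$.
\end{proof}

We compare the true model with models $(\tilde\eta,\tilde\mu)$ whose response functions $G$ belong to one of the following classes $\mG$.
\begin{enumerate}
\item[(K)] \emph{Known model:} $\mG=\{F\}$.
\item[(U)] \emph{Unknown model:} $\mG$ comes from all models, on any energy interval, for which $\tilde\mu$ takes values in a fixed real algebraic set $\Sigma\subset\R^m$ of dimension at most two.
\end{enumerate}
For $m=2$ we can take $\Sigma=\R^2$, and then (U) contains every model. For any $m$, a given piecewise rational curve $\mu$ lies in such a set $\Sigma$.

Fix an object $f$. Let $V$ be an open set of lines regular for $f$, contained in one chart. Let $G\in\mG$, and let $v\in C^\infty(V;\R^m)$ satisfy $\mL v=0$. We put
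\[
W=(\tau_p,v),\qquad\Phi(z,w)=G(w')-F(Xf(z)+w_0e),\quad w=(w_0,w')\in\R\times\R^m .
\]
Then $\mL W=0$, and the equality of data $G(v)=F(Xf_p)$ reads $\Phi(z,W(z))=0$. Let
\[
A(z)=\nabla_w\Phi(z,W(z)),\qquad B(z)=\nabla_w^2\Phi(z,W(z)).
\]
We use two types of nonlinear differential expressions in $W$. For each, we record the symbol of its linearization with respect to $W$.
\begin{enumerate}
\item[(I)] The expression $(\p_\kappa^j\Phi)(z,W(z))$, where $j\ge0$, $\kappa=(1,c)$ is a constant vector and $\p_\kappa=\kappa\cdot\nabla_w$. It has order $0$ and symbol $(\nabla_w\p_\kappa^j\Phi)(z,W(z))$.
\item[(II)] A component of $A\wedge D_\zeta A\wedge\dots\wedge D_\zeta^rA$, where $1\le r\le m$ and $\zeta\in Q$ is constant. It has order $r$. The variation of $A$ is $B\dot W$, so the symbol takes $\kappa\in\R^n$ to the same component of
\begin{equation}\label{eqsym}
(\nabla q(\zeta)\cdot\xi)^r\,A\wedge D_\zeta A\wedge\dots\wedge D_\zeta^{r-1}A\wedge B\kappa .
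\end{equation}
\end{enumerate}
If such an expression vanishes identically on $V$ and has symbol $\sigma$, we call each $D_\xi^l\sigma(z,\xi)$, $0\le l\le m$, a \emph{row on $V$}.

\begin{prop}\label{proprow}
There is $d_0$, depending only on $m$ in case (K) and on $m,\Sigma$ in case (U), with the following property. For every object $f$ and every $d\ge d_0$, there is a set $\mE\subset\mP_d$ of measure zero such that for $p\notin\mE$, for all $V,G,v$ as above and all $(z,\xi)\in V\times Q$, the rows on $V$ evaluated at $(z,\xi)$ have a common nonzero null vector in $\R^n$.
\end{prop}
\begin{proof}
Let $N>3m$ be large and $d_0=2N$. Below, the constants $C$ depend only on $m$ and $\Sigma$. Suppose that the conclusion fails for $p$ at $(z^0,\xi)$. Then $n$ of the rows are linearly independent there. They come from expressions $R_1,\dots,R_n$, not necessarily distinct, that vanish on $V$. There are countably many choices for the chart, the types, the integers $j,r$ and the components, so we may fix these.

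Next we describe the $R_i$ by a finite dimensional parameter $\theta$. In case (K), $\theta$ lists the vectors $c$ and $\zeta$ that occur. In case (U), each $R_i$ also involves one function $\p_c^jG$, with $j=0$ for type (II). We replace this function by its Taylor polynomial of degree $N+2$ at $v(z^0)$. This does not change the derivatives of order at most $N-m$ at $z^0$ of $R_i$ or of the coefficients of its linearization. The Taylor coefficients are, up to fixed factors, moments of a signed measure on $\Sigma$. They are therefore given by a linear functional on the restrictions to $\Sigma$ of the polynomials of degree at most $N+2$. Since $\dim\Sigma\le2$, these restrictions form a space of dimension at most $CN^2$. We include these functionals and the point $v(z^0)$ in $\theta$. In both cases $\theta$ ranges over a Euclidean space of dimension at most $CN^2$.

For $Y\in H_N^n$, let $\Psi(z^0,\theta,Y)$ be the list of all derivatives of order at most $N-m$ at $z^0$ of the expressions $R_1,\dots,R_n$, evaluated on the function $\rho(z)Y(z-z^0)$. The map $\Psi$ is smooth for $z^0$ regular, and it does not depend on $p$. At the point with $Y=j^NW(z^0)$ we have, by Lemma \ref{lmcount} applied to the linearizations of the $R_i$,
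\begin{equation}\label{eqbad}
\Psi=0,\qquad\dim\ker\p_Y\Psi\le C_mN^2 .
\end{equation}
Near any point satisfying \eqref{eqbad}, select a maximal set of components of $\Psi$ with independent differentials in $Y$. Their common zero set is a submanifold of dimension at most $CN^2$. So the set \eqref{eqbad} is covered by countably many such submanifolds $S$.

Let $Y_0$ be the first component of $Y$. By Lemma \ref{lmonto},
\[
\{(z^0,\theta,Y,p)\in S\times\mP_d:\ j^N\tau_p(z^0)=Y_0\}
\]
is a manifold of dimension at most $CN^2+\dim\mP_d-\dim H_N$. By \eqref{eqdim}, this is less than $\dim\mP_d$ if $N>3C$. Its projection to $\mP_d$ then has measure zero. We let $\mE$ be the union of these countably many projections.
\end{proof}

\section{Analysis of the nonlinear interaction}\label{secnon}

In this section $p\notin\mE$, the set $V$ is nonempty, and $G(v)=F(Xf_p)$ on $V$. We show that the null vector in Proposition \ref{proprow} depends neither on $\xi$ nor on $z$. The first fact comes from the convexity of $G$. The second comes from commuting with $\mL$, as in the classical theorem on the integrability of characteristics \cite{GQS}.

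\begin{lemma}\label{lmpol}
There are nonempty open sets $V_1\subset V$, $Q_1\subset Q$ and a constant vector $\kappa=(1,c)$ such that, at every point of $V_1\times Q_1$, the common null space of the rows on $V$ is $\R\kappa$.
\end{lemma}
\begin{proof}
The expression $\Phi(z,W(z))$ vanishes, so $D_\xi^lA$, $0\le l\le m$, are rows on $V$. Let $r$ be the largest integer such that
\begin{equation}\label{eqA}
A,\ D_\xi A,\ \dots,\ D_\xi^{r-1}A
\end{equation}
are linearly independent at some point of $V\times Q$. The first component of $A$ is $-\p_eF>0$, so $r\ge1$. By Proposition \ref{proprow}, $r\le m$. Choose $V_1$ connected and $Q_1$ so that the vectors \eqref{eqA} are independent on $V_1\times Q_1$, and denote their span by $S(z,\xi)$.

By the maximality of $r$, all expressions of type (II) with this $r$ vanish on $V$. We call their symbols for $\zeta\in Q_1$, together with \eqref{eqA}, the \emph{basic rows}. Let $\mK(z,\xi)$ be the common null space of the basic rows. It is nonzero by Proposition \ref{proprow}.

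Fix $z\in V_1$. Let $\xi\in Q_1$ and $\kappa\in\mK(z,\xi)$. By \eqref{eqsym},
\[
A\wedge D_\zeta A\wedge\dots\wedge D_\zeta^{r-1}A\wedge B\kappa=0
\]
for all $\zeta\in Q_1$ with $\nabla q(\zeta)\cdot\xi\ne0$. Such $\zeta$ are dense in $Q_1$. Hence $B\kappa\in S(z,\zeta)$ for every $\zeta\in Q_1$. On the other hand, $\mK(z,\zeta)$ is orthogonal to $S(z,\zeta)$. We obtain
\begin{equation}\label{eqint}
B\kappa\cdot\kappa'=0\qquad\text{for }\kappa\in\mK(z,\xi),\ \kappa'\in\mK(z,\zeta),\ \ \xi,\zeta\in Q_1 .
\end{equation}
Thus the form $B$ vanishes on the sum of all the spaces $\mK(z,\xi)$, $\xi\in Q_1$. But
\[
B=\begin{pmatrix}-\p_e^2F(Xf_p)&0\\0&G''(v)\end{pmatrix}
\]
is positive definite on the hyperplane $\{0\}\times\R^m$. So the sum meets this hyperplane only at $0$, and it is a line. Consequently
\[
\mK(z,\xi)=\R\kappa(z),\qquad\kappa(z)=(1,c(z)),
\]
with $\kappa(z)$ independent of $\xi\in Q_1$. Locally $\kappa(z)$ spans the null space of $n-1$ independent basic rows, so it is smooth.

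If $\sigma$ is a basic row, then $D_\xi\sigma$ is also a row on $V$. The null vector given by Proposition \ref{proprow} lies in $\mK(z,\xi)$, so all rows on $V$ annihilate $\kappa(z)$. Applying $D_\xi$ to $\sigma\kappa=0$, we get $\sigma D_\xi\kappa=0$. Thus $D_\xi\kappa\in\R\kappa$. Its first component is zero, so $D_\xi\kappa=0$. The vectors $\nabla q(\xi)$, $\xi\in Q_1$, span $\R^4$, and hence $\kappa$ is constant.
\end{proof}

We now obtain the main local result. Its only hypothesis on the true model is (A1).

\begin{theorem}\label{main0}
Let $f$ be an object, $d\ge d_0$ and $p\in\mP_d\setminus\mE$. Let $V$ be a nonempty open set of lines regular for $f$. Suppose that $G\in\mG$, $v\in C^\infty(V;\R^m)$, $\mL v=0$ and $G(v)=F(Xf_p)$ on $V$. Then there are a nonempty open set $V_1\subset V$ and $c\in\R^m$ such that
\begin{equation}\label{eqmain}
G(v(L)+tc)=F(Xf_p(L)+te)\qquad\text{for all }L\in V_1,\ t\in\R .
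\end{equation}
\end{theorem}
\begin{proof}
We may assume that $V$ lies in one chart. Take $V_1$, $Q_1$ and $\kappa=(1,c)$ from Lemma \ref{lmpol}. We claim that $(\p_\kappa^j\Phi)(z,W(z))=0$ on $V_1$ for all $j$. This holds for $j=0$. If it holds for $j$, then $\nabla_w\p_\kappa^j\Phi$ is a row on $V_1$. By Proposition \ref{proprow} applied to $V_1$, it shares a nonzero null vector with the rows on $V$. On $V_1\times Q_1$ this vector is a multiple of $\kappa$, which proves the claim for $j+1$. The analytic function $t\mapsto\Phi(z,W(z)+t\kappa)$ therefore vanishes identically.
\end{proof}

The right side of \eqref{eqmain} is the intensity that would be measured behind an additional layer of soft tissue of thickness $t$. It is the Laplace transform, in the variable $\mu_1(E)$, of the spectrum of the outgoing beam. So equality of the total intensities on an open set of lines forces equality of the outgoing spectra, once $c\cdot\tilde\mu$ is identified with $\mu_1$. It remains to find $c$.

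\section{Determination of the materials}\label{secuni}

For $G\in\mG$, coming from a model $(\tilde\eta,\tilde\mu)$, let
\[
\mZ=\{(u,v,c)\in\R^{3m}:\ F(u+te)=G(v+tc)\text{ for all }t\in\R\}.
\]
We first show that $c$ does not change when a line crosses the singularities of the sinogram.

\begin{lemma}\label{lmglue}
Let $p\notin\mE$, and let $g$ be an object with $G(Xg)=F(Xf_p)$ almost everywhere on $\mM$. Then there is $c_0$ with $(0,0,c_0)\in\mZ$. Suppose that for one such $c_0$,
\begin{enumerate}
\item the function $c_0\cdot\tilde\mu$ is continuous and injective;
\item if $(u,v,c_0)\in\mZ$ and $(u,v,c)\in\mZ$, then $c=c_0$.
\end{enumerate}
Then $(Xf_p(L),Xg(L),c_0)\in\mZ$ for almost every $L\in\mM$.
\end{lemma}
\begin{proof}
Write $y=(u,v)$ and $y(L)=(Xf_p(L),Xg(L))$. Let $\mZ'$ be the part of $\mZ$ where $|y|\le\sup_L|y(L)|$. On $\mZ$ we have $G''(v)c\cdot c=\p_e^2F(u)$, so $\mZ'$ is compact. Let $\mY$ be its projection to the variable $y$. The set $\mM'$ of lines regular for both $f$ and $g$ is open and has full measure. By Theorem \ref{main0}, $y(L)\in\mY$ on a dense subset of $\mM'$, hence on all of $\mM'$. Taking $L\in\mM'\cap\mM_\delta$ with $\delta\to0$, see \eqref{eqshort}, we get $0\in\mY$. This gives $c_0$.

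Call a point of $\mY$ \emph{simple} if, for all $y$ in a relative neighborhood of it, the vector $c$ with $(y,c)\in\mZ'$ is unique and is the restriction of a smooth function of $y$. We claim that $y_0=(u_0,v_0)$ is simple if $(y_0,c_0)\in\mZ'$. By (2) and compactness, if $(y,c)\in\mZ'$ and $y$ is close to $y_0$, then $c$ is close to $c_0$. On $\mZ$ we have the equations
\[
\p_c^jG(v)=\p_e^jF(u),\qquad j\ge1 .
\]
Their gradients in $c$ at $(y_0,c_0)$ are $j\,\p_{c_0}^{j-1}\nabla G(v_0)$. These span $\R^m$ by (1) and Lemma \ref{lmspan}. The implicit function theorem, applied to $m$ of the equations, proves the claim.

The points of $\mY$ that are not simple form a compact set. So there is $\eps>0$ such that $|c-c_0|\ge2\eps$ whenever $(y,c)\in\mZ'$ and $y$ is not simple. Hence
\[
\Theta(y)=\min(|c-c_0|,\eps),\qquad(y,c)\in\mZ',
\]
is well defined on $\mY$. It is Lipschitz near each simple point, and by compactness it equals $\eps$ near every other point. Therefore it is Lipschitz on $\mY$ and has a Lipschitz extension to $\R^{2m}$. By Lemma \ref{lmreg}, $\Theta(y(L))$ belongs to $W^{1,1}_{\mathrm{loc}}(\mM)$.

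This function is constant near each $L_0\in\mM'$. That is clear if $y(L_0)$ is not simple. If it is simple, then $c$ is a uniquely defined smooth function of $L$ near $L_0$, and its differential vanishes on a dense set by Theorem \ref{main0}. So the gradient of $\Theta(y(L))$ vanishes almost everywhere. Since $\mM$ is connected, the function is almost everywhere equal to a constant. Using $\mM_\delta$ again, we find that the constant is $\Theta(0)=0$.
\end{proof}

When the model is known, we assume that no other mixture has the same transmission curve as soft tissue:
\begin{equation}\tag{A2}
\text{if $u,c\in\R^m$ and $F(u+tc)=F(u+te)$ for all $t\in\R$, then $c=e$.}
\end{equation}
The case $u=0$ is necessary for the next theorem. If it fails, then $\phi e$ and $\phi c$ have the same data for every scalar function $\phi$.

To give examples, call a continuous function $\varpi$ on $J$ a \emph{tube density} if it is positive in the interior and
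\[
\lim_{E\to E_-}\frac{\varpi(E)}{E-E_-}=0,\qquad\liminf_{E\to E_+}\frac{\varpi(E)}{E_+-E}>0 .
\]
This is the shape of a filtered bremsstrahlung spectrum, which vanishes linearly at the tube voltage and faster at low energies. Consider the condition
\begin{equation}\tag{A3}
\text{$\mu\in C^1(J)$, $\mu_1'<0$ on $J$, and $d\eta=\varpi\,dE$ with a tube density $\varpi$.}
\end{equation}
Lemma \ref{lmA2} shows that (A3) implies (A2) for every $m$. It also verifies (A2) for spectra with characteristic lines, for materials with absorption edges, and for binned spectra.

\begin{theorem}\label{main1}
Let $m\ge1$, and let the model satisfy (A1) and (A2). There is $d_0$, depending only on $m$, such that for every object $f$, every $d\ge d_0$ and almost every $p\in\mP_d$, the following holds. If $g$ is any object with
\[
F(Xg)=F(Xf_p)\quad\text{almost everywhere on }\mM,
\]
then $g=f_p$ almost everywhere.
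\end{theorem}
\begin{proof}
We use the class (K) and take $c_0=e$ in Lemma \ref{lmglue}. Condition (1) follows from (A1). If $(u,v,e)\in\mZ$, then $u=v$ by Lemma \ref{lmspan}, so condition (2) is (A2). Hence $(Xf_p,Xg,e)\in\mZ$, and thus $Xg=Xf_p$, almost everywhere on $\mM$. Both transforms vanish on the other lines, and $X$ is injective.
\end{proof}

When the model is unknown, an increasing change of the variable $E$ leaves the data unchanged. This is the only ambiguity.

\begin{theorem}\label{main2}
Let $(\eta,\mu)$ satisfy (A1) and (A3), and let $\Sigma\subset\R^m$ be a real algebraic set of dimension at most two. There is $d_0=d_0(m,\Sigma)$ such that for every object $f$, every $d\ge d_0$ and almost every $p\in\mP_d$, the following holds. Let $(\tilde\eta,\tilde\mu)$ be any model on an interval $\tilde J$ that satisfies (A3) and $\tilde\mu(\tilde J)\subset\Sigma$, and let $G$ be its response function. If $g$ is an object and $G(Xg)=F(Xf_p)$ almost everywhere on $\mM$, then there is an increasing homeomorphism $\psi:\tilde J\to J$ such that
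\[
\psi_*\tilde\eta=\eta,\qquad\tilde\mu(E)\cdot g=\mu(\psi(E))\cdot f_p\quad\text{a.e. in }\R^3,\text{ for all }E\in\tilde J .
\]
For $m=2$ one may take $\Sigma=\R^2$, so that neither the spectrum nor the attenuation curves need to be known.
\end{theorem}
\begin{proof}
We use the class (U). By Lemma \ref{lmmono}, the vector $c_0$ of Lemma \ref{lmglue} satisfies (1) and (2), and $\psi=\mu_1^{-1}\circ(c_0\cdot\tilde\mu)$ is an increasing homeomorphism of $\tilde J$ onto $J$. By the uniqueness of the Laplace transform, $(u,v,c_0)\in\mZ$ means that
\[
\psi_*(e^{-\tilde\mu\cdot v}\tilde\eta)=e^{-\mu\cdot u}\eta .
\]
For $u=v=0$ this gives $\psi_*\tilde\eta=\eta$. For almost every line it then gives $\tilde\mu(E)\cdot Xg=\mu(\psi(E))\cdot Xf_p$, first for almost all $E$ and then for all $E$ by continuity. We conclude by the injectivity of $X$.
\end{proof}

We end this section with three remarks.
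\begin{enumerate}
\item For two materials the result is local. Assume (A3) and that $\mu(E_-)$, $\mu(E_+)$ span $\R^2$. If $G=F$ and $(u,v,c)\in\mZ$, then Lemma \ref{lmmono} gives $c\cdot\mu(E_\pm)=\mu_1(E_\pm)$. So $c=e$ and $u=v$. By Theorem \ref{main0}, the data on an arbitrarily small open subset of $\mM$ determine both components of $Xf_p$ almost everywhere on that subset.

\item In the model of \cite{PCS,PUW}, $\eta$ is uniform on $[E_0-\eps,E_0+\eps]$ and the attenuation is affine in $E$, so $m=2$. We choose $\mu_1$ affine and as in (A1). Condition (A2) fails because of the reflection about $E_0$, but Theorem \ref{main0} applies. In \eqref{eqmain} with $G=F$, the affine function $c\cdot\mu$ has the same range as $\mu_1$. So it is $\mu_1$ or its reflection, and $\mu\cdot v$ is $\mu\cdot Xf_p$ or its reflection. In both cases the values at $E_0$ agree. Hence in $\R^3$, for almost every $p$, the data determine the artifact-free image $\mu(E_0)\cdot f_p$.

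\item The exceptional set cannot be omitted when $m\ge2$. Let $\Omega$ be the unit ball, and let $f$ be radial and smooth on $\overline\Omega$. Then $Xf=u(r)$, where $r$ is the distance of the line from $0$. Given a small $\beta_2\in C_0^\infty(0,1)$, there is $\beta_1\in C_0^\infty(0,1)$ such that $\beta=(\beta_1,\beta_2,0,\dots,0)$ satisfies $F(u+\beta)=F(u)$, because $\p_eF<0$. By Abel's formula, $\beta=Xh$ for the smooth function
\[
h(x)=-\frac1\pi\int_{|x|}^\infty\frac{\beta'(r)\,dr}{\sqrt{r^2-|x|^2}} .
\]
So $f$ and $f+h$ have the same data.
\end{enumerate}

\section{Stability of the reconstruction}\label{secsta}

The proof of uniqueness uses high derivatives of the data. We now show that, generically, the problem loses no more derivatives than the linear one. Only (A1) is assumed in this section. We combine an elliptic estimate with the analytic Fredholm theorem, as in \cite{SU}.

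Let $K\subset\Omega$ be compact, and let $H_K^{-1/2}$ be the space of $h\in H^{-1/2}(\R^3;\R^m)$ supported in $K$. The operator $X:H_K^{-1/2}\to L^2(\mM)$ is bounded \cite{Na}. For a continuous weight $a:\mM\to\R^m$, put $X_ah=a\cdot Xh$. The linearization of $g\mapsto F(Xg)$ is $X_a$ with $a=\nabla F(Xg)$.

A \emph{pencil} is the set of lines that pass through a point $x$ and lie in a given plane through $x$. We say that $a$ \emph{spans over $K$} if its values on each pencil with $x\in K$ span $\R^m$.

\begin{lemma}\label{lmfred}
If $a$ spans over $K$, then
\[
\|h\|_{H^{-1/2}}\le C\|X_ah\|_{L^2}+C\|h\|_{H^{-1}},\qquad h\in H_K^{-1/2}.
\]
If $a$ is also smooth, then every $h\in H_K^{-1/2}$ with $X_ah=0$ is smooth.
\end{lemma}
\begin{proof}
For smooth $a$, the normal operator $X_a^*X_a$ is a matrix pseudo-differential operator of order $-1$ in $\Omega$. Its principal symbol at $(x,\vartheta)$ is a positive constant times
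\[
|\vartheta|^{-1}\int_{|\theta|=1,\ \theta\perp\vartheta}(aa^T)(x+\R\theta)\,d\theta .
\]
See \cite{FSU} for scalar weights; the formula applies to each entry. If $a$ spans over $K$, the symbol is positive definite near $K$. Elliptic regularity gives the second claim, and G\aa rding's inequality gives
\[
\|X_ah\|_{L^2}^2\ge c_1\|h\|_{H^{-1/2}}^2-C_a\|h\|_{H^{-1}}^2 ,
\]
where $c_1>0$ depends only on the lower bound of the symbol. If $a$ is only continuous, approximate it by smooth weights $b$, uniformly on the lines meeting a neighborhood of $K$. The inequality holds for these $b$ with a common $c_1$. For $b$ close enough to $a$, the term $\|X_{a-b}h\|_{L^2}$ can be absorbed.
\end{proof}

Let $f$ be an object such that $Xf$ is locally H\"older continuous on $\mM$ with exponent $\alpha\in(0,1]$. This holds with $\alpha=1/2$ if the $\p D_k$ are smooth and positively curved. For $(s,p)\in\R\times\mP_d$, put
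\[
f_{s,p}=sf+p\,\omega\,e,\qquad a_{s,p}=\nabla F(Xf_{s,p}).
\]
Let $\mO$ be the set of $(s,p)$ such that $a_{s,p}$ spans over $K$. It is open by compactness.

\begin{lemma}\label{lmconn}
If $d\ge2k$ for an integer $k>(m+5)/\alpha$, then $\mO$ is connected and has full measure.
\end{lemma}
\begin{proof}
Consider the set of $(\lambda,u)$ with $|\lambda|=1$ and $\lambda\cdot\nabla F(u)=0$. By Lemma \ref{lmspan}, at each of its points there is $j$ with $\lambda\cdot\p_e^j\nabla F=0$ and $\lambda\cdot\p_e^{j+1}\nabla F\ne0$. So it is covered by countably many smooth graphs $u_1=\beta(\lambda,u_2,\dots,u_m)$.

The pencils $\gamma$ with vertex in $\Omega$ form a five dimensional manifold. Locally, choose distinct lines $L_1(\gamma),\dots,L_k(\gamma)$ of $\gamma$ that depend smoothly on $\gamma$. If $(s,p)\notin\mO$, then $\lambda\cdot a_{s,p}$ vanishes on some pencil for some unit vector $\lambda$. Hence $p$ satisfies one of countably many systems
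\begin{equation}\label{eqpen}
\tau_p(L_i(\gamma))=\beta_i(\gamma,\lambda,s),\qquad1\le i\le k,
\end{equation}
where the $\beta_i$ are locally $\alpha$-H\"older functions of $m+5$ variables.

The $k$ linear functionals of $p$ on the left are independent. Indeed, given $i$, take $p=\prod_{j\ne i}\ell_j^2$, where the affine function $\ell_j$ vanishes on $L_j$ but not identically on $L_i$. Then only the $i$-th functional is nonzero. So the pairs $(s,p)$ that satisfy \eqref{eqpen} are locally parametrized by $(\gamma,\lambda,s)$, in an $\alpha$-H\"older way, and by $\dim\mP_d-k$ further variables, in a Lipschitz way. The complement of $\mO$ therefore has Hausdorff dimension at most
\[
(m+5)/\alpha+\dim\mP_d-k<\dim\mP_d .
\]
A closed set of this dimension has measure zero in $\R\times\mP_d$ and does not disconnect it.
\end{proof}

Next we find one point of $\mO$ where the linearization is injective. The use of the Nullstellensatz for systems without complex characteristics is classical, see \cite{Sm}.

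\begin{lemma}\label{lminj}
If $d\ge22$, then for almost every $p$ the weight $a=a_{0,p}$ spans over $K$, and $X_a$ is injective on $H_K^{-1/2}$.
\end{lemma}
\begin{proof}
Let $z^0\in\mM$, and let $\xi\in\C^4\setminus0$ satisfy $q(\xi)=0$. Choose $i$ with $\p_iq(\xi)\ne0$. By Lemma \ref{lmonto}, the jet $j^{11}\tau_p(z^0)$ can equal $(z_i-z_i^0)^l$ for each $1\le l\le11$. Hence the real linear map $p\mapsto(D_\xi^l\tau_p(z^0))_{1\le l\le11}$ has rank at least $11$. The pairs $(z^0,\xi)$ form a manifold of real dimension $10$. As in the proof of Proposition \ref{proprow}, almost every $p$ lies in none of the kernels of these maps. Fix such a $p$.

The formal power series $\sum_lD_\xi^l\tau_p(z^0)t^l/l!$ is then nonconstant for every $(z^0,\xi)$. For $\lambda\in\C^m\setminus0$, the entire function $\tau\mapsto\lambda\cdot\nabla F(\tau e)$ is nonzero by Lemma \ref{lmspan}, so its composition with this series is nonzero. Since $a=\nabla F(\tau_pe)$, we get
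\begin{equation}\label{eqell}
\operatorname{span}\{D_\xi^la(z^0):l\ge0\}=\C^m\qquad\text{if }\xi\in\C^4\setminus0,\ q(\xi)=0 .
\end{equation}
In a chart, a pencil with vertex $x$ is a straight line with direction $(-x_3\theta,\theta)$, $\theta\in\R^2\setminus0$. This direction is $\nabla q(\xi)$ for some $\xi\in Q$. So \eqref{eqell} implies that $a$ spans over $K$.

Suppose that $X_ah=0$. By Lemma \ref{lmfred}, $w=Xh$ is smooth. Let $Tw=a\cdot w$. By \eqref{eqcomm}, we have $\mL w=0$ and $T^{[l]}w=0$ for all $l$. Fix $z^0$. By \eqref{eqell}, the polynomial $q$ and the $m\times m$ minors of the matrix with rows $D_\xi^la(z^0)$ have no common complex zero except $0$. By the Nullstellensatz, the ideal they generate contains all monomials $\xi^\beta$ of some degree $k\ge1$. Let $e_1,\dots,e_m$ be the standard basis. By Cramer's rule, each $\xi^\beta e_j$ with $|\beta|=k$ is a finite combination of the $D_\xi^la(z^0)$ and the $q(\xi)e_i$, with homogeneous polynomial coefficients.

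We replace $\xi$ by $\p$ in these coefficients and apply them to the equations for $w$. This gives
\[
\p^\beta w_j=\sum_{|\gamma|\le k}b_{\beta j\gamma}(z)\cdot\p^\gamma w,\qquad|\beta|=k,
\]
with smooth coefficients such that $b_{\beta j\gamma}(z^0)=0$ for $|\gamma|=k$. Near $z^0$ we can solve for the derivatives of order $k$. So the derivatives of $w$ of order less than $k$ satisfy a homogeneous linear system of ordinary differential equations along every segment near $z^0$. It follows that the closed set where $w$ vanishes to infinite order is open. It contains $\mM_\delta$ for small $\delta$, and $\mM$ is connected. Hence $w=0$ and $h=0$.
\end{proof}

\begin{theorem}\label{main3}
Assume (A1), and let $f$ be an object such that $Xf$ is locally $\alpha$-H\"older continuous on $\mM$. For $d\ge d_1(m,\alpha)$ and almost every $(s,p)\in\R\times\mP_d$, the following holds. For each compact $K\subset\Omega$ there are $C,\delta>0$ such that
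\begin{equation}\label{eqstab}
\|g-g'\|_{H^{-1/2}(\R^3)}\le C\,\|F(Xg)-F(Xg')\|_{L^2(\mM)}
\end{equation}
for all $g,g'\in L^\infty(\Omega;\R^m)$ with $\operatorname{supp}(g-g')\subset K$ and
\[
\|Xg-Xf_{s,p}\|_{L^\infty}\le\delta,\qquad\|Xg'-Xf_{s,p}\|_{L^\infty}\le\delta .
\]
\end{theorem}
\begin{proof}
Since $\Omega$ is exhausted by countably many compact sets, we may fix $K$. The operators $T_{s,p}=X_{a_{s,p}}:H_K^{-1/2}\to L^2(\mM)$ depend analytically on $(s,p)$, because $F$ is entire. By Lemma \ref{lmfred}, $T_{s,p}^*T_{s,p}$ is a self-adjoint Fredholm operator on $H_K^{-1/2}$ for $(s,p)\in\mO$. Locally in $\mO$, it fails to be invertible exactly where a real analytic function vanishes, namely the determinant of a Schur complement. It is invertible at some point by Lemma \ref{lminj}. By Lemma \ref{lmconn}, it is then invertible for almost every $(s,p)$, and for these
\[
\|h\|_{H^{-1/2}}\le C\|a_{s,p}\cdot Xh\|_{L^2},\qquad h\in H_K^{-1/2}.
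\]
For $h=g-g'$ and $\delta\le1$, the mean value theorem gives
\[
|F(Xg)-F(Xg')-a_{s,p}\cdot Xh|\le C\delta\,|Xh| .
\]
Since $\|Xh\|_{L^2}\le C\|h\|_{H^{-1/2}}$, we obtain \eqref{eqstab} when $\delta$ is small.
\end{proof}

The reverse inequality in \eqref{eqstab} also holds, so the norms are sharp. The third dimension is essential here. In the plane, the integral over a pencil in Lemma \ref{lmfred} is replaced by the value of $aa^T$ on one line. This matrix has rank one, so for $m\ge2$ the analogue of \eqref{eqstab} fails at every smooth object.

\appendix
\section{The conditions on the spectrum}\label{secapp}

Write $\eta_u=e^{-\mu\cdot u}\eta$ and $\tilde\eta_v=e^{-\tilde\mu\cdot v}\tilde\eta$. By the uniqueness of the Laplace transform, $(u,v,c)\in\mZ$ if and only if
\begin{equation}\label{eqpush}
\phi_*\tilde\eta_v=\nu,\qquad\text{where }\phi=c\cdot\tilde\mu,\quad\nu=(\mu_1)_*\eta_u .
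\end{equation}
Let $b=\mu_1(E_-)$.

\begin{lemma}\label{lmmono}
Suppose that both models satisfy (A3) and that $(u,v,c)\in\mZ$. Then $c\cdot\tilde\mu$ is strictly decreasing and has the same range as $\mu_1$. Moreover, $c$ is determined by $(u,v)$.
\end{lemma}
\begin{proof}
The measure $\nu$ has a bounded density, its support is $\mu_1(J)$, and $\nu([b-\delta,b])=o(\delta^2)$. By \eqref{eqpush}, the range of $\phi$ is $\mu_1(J)$. If $\phi'(E)=0$ at an interior point $E$, then $\delta^{-1}\nu([\phi(E)-\delta,\phi(E)+\delta])\to\infty$ as $\delta\to0$, which is impossible. So $\phi$ is strictly monotone.

If $\phi$ were increasing, it would take the value $b$ at the upper end of $\tilde J$. Since $\phi$ is Lipschitz, the lower bound on the tube density there would give $\nu([b-\delta,b])\ge\delta^2/C$. So $\phi$ is decreasing. Now the identity $\nu([\phi(E),b])=\tilde\eta_v(\{E'\le E\})$ determines $\phi(E)$, and $\phi$ determines $c$.
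\end{proof}

\begin{lemma}\label{lmA2}
A model that satisfies (A1) satisfies (A2) in each of the following cases.
\begin{enumerate}
\item Condition (A3) holds.
\item The measure $\eta$ is the sum of a tube density and finitely many atoms in the interior of $J$. The curve $\mu_1$ is $C^1$ with $\mu_1'<0$, and $\mu$ is piecewise Lipschitz with finitely many jumps. The components of $\mu$ are real analytic and linearly independent on some closed interval $[E_-,E_-+\eps]$.
\item The support of $\eta$ is a finite set $\{E_1,\dots,E_k\}$, and no nontrivial permutation of the vector $(\mu_1(E_i))_i\in\R^k$ lies in the span of the $m$ vectors $(\mu_j(E_i))_i$.
\end{enumerate}
For $k>m$, the condition in (3) holds for almost every table of values $\mu_j(E_i)$.
\end{lemma}
\begin{proof}
Case (1) follows from Lemma \ref{lmmono}, since $(u,u,e)\in\mZ$ when $G=F$. In the other cases, suppose that $\phi=c\cdot\mu$ satisfies $\phi_*\eta_u=\nu$.

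In case (2), we have $0<\eta_u(\{\phi\ge b-\delta\})=o(\delta^2)$ and $\phi\le b$ almost everywhere. Thus $\phi<b$ at the atoms. A one-sided limit of $\phi$ equal to $b$ at a point $E>E_-$ would give $\eta_u(\{\phi\ge b-\delta\})\ge\delta^2/C$. So the essential supremum of $\phi$ outside any neighborhood of $E_-$ is less than $b$, and $\phi(E_-)=b$. By analyticity, $\phi$ is strictly decreasing near $E_-$. For $E$ close to $E_-$ we get
\[
\eta_u([E_-,E))=\eta_u(\{\phi>\phi(E)\})=\eta_u(\{\mu_1>\phi(E)\}),
\]
and hence $\phi(E)=\mu_1(E)$. Linear independence and analyticity give $c=e$.

In case (3), $\nu$ has $k$ distinct atoms. So $(\phi(E_i))_i$ is a permutation of $(\mu_1(E_i))_i$, which must be the identity. Hence $c=e$.

Finally, a nontrivial permutation of a vector with distinct positive entries is not a multiple of that vector. It is therefore nonzero in the quotient of $\R^k$ by that vector. If $m-1<k-1$, it lies outside the span of almost every $m-1$ vectors in this quotient.
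\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abdurahman, R. Frysch, R. Bismark, S. Melnik, O. Beuing, G. Rose. \emph{Beam hardening correction using cone beam consistency conditions.} IEEE Transactions on Medical Imaging 37 (2018).

\bibitem{AM} R. E. Alvarez, A. Macovski. \emph{Energy-selective reconstructions in X-ray computerised tomography.} Physics in Medicine and Biology 21 (1976): 733--744.

\bibitem{BT} G. Bal, F. Terzioglu. \emph{Uniqueness criteria in multi-energy CT.} Inverse Problems 36 (2020): 065006.

\bibitem{CP} X. Chen, A. Pananjady. \emph{Signal recovery in the polychromatic computed tomography model: Injectivity and complexity.} arXiv:2609.23040.

\bibitem{Chi} H. Chihara. \emph{Microlocal analysis of $d$-plane transform on the Euclidean space.} arXiv:2108.11067.

\bibitem{FSU} B. Frigyik, P. Stefanov, G. Uhlmann. \emph{The X-ray transform for a generic family of curves and weights.} Journal of Geometric Analysis 18 (2008): 89--108.

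\bibitem{GG} M. Golubitsky, V. Guillemin. \emph{Stable mappings and their singularities.} Springer, 1973.

\bibitem{GD} R. Gu, A. Dogand\v{z}i\'c. \emph{Polychromatic X-ray CT image reconstruction and mass-attenuation spectrum estimation.} arXiv:1509.02193.

\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg. \emph{The integrability of characteristics.} Communications on Pure and Applied Mathematics 23 (1970): 39--77.

\bibitem{Jo} F. John. \emph{The ultrahyperbolic differential equation with four independent variables.} Duke Mathematical Journal 4 (1938): 300--322.

\bibitem{Ka} A. Katsevich. \emph{Analysis of beam hardening streaks in tomography.} arXiv:2505.03095.

\bibitem{KLU} Y. Kurylev, M. Lassas, G. Uhlmann. \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.} Inventiones Mathematicae 212 (2018): 781--857.

\bibitem{LVFP} M. Lou, K. Verchand, S. Fridovich-Keil, A. Pananjady. \emph{Accurate, provable, and fast polychromatic tomographic reconstruction: A variational inequality approach.} SIAM Journal on Imaging Sciences 19 (2026): 446--479.

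\bibitem{Na} F. Natterer. \emph{The mathematics of computerized tomography.} SIAM, 2001.

\bibitem{PUW} B. Palacios, G. Uhlmann, Y. Wang. \emph{Quantitative analysis of metal artifacts in X-ray tomography.} SIAM Journal on Mathematical Analysis 50 (2018): 4914--4936.

\bibitem{PCS} H. S. Park, J. K. Choi, J. K. Seo. \emph{Characterization of metal artifacts in X-ray computed tomography.} Communications on Pure and Applied Mathematics 70 (2017): 2191--2217.

\bibitem{Sm} K. T. Smith. \emph{Formulas to represent functions by their derivatives.} Mathematische Annalen 188 (1970): 53--77.

\bibitem{SU} P. Stefanov, G. Uhlmann. \emph{An inverse source problem in optical molecular imaging.} Analysis \& PDE 1 (2008): 115--126.

\bibitem{Wa} Y. Wang. \emph{Identification of nonlinear beam-hardening effects in X-ray tomography.} arXiv:2304.05320.

\bibitem{WZ} Y. Wang, Y. Zou. \emph{Streak artifacts from non-convex metal objects in X-ray tomography.} arXiv:2002.12210.

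\bibitem{WK} J. W. Webber, A. Katsevich. \emph{Microlocal analysis of non-linear artifacts in cone beam CT.} arXiv:2608.19233.

\bibitem{Wu} T. W\"urfl, M. Hoffmann, A. Aichert, N. Maass, F. Dennerlein, A. Maier. \emph{Calibration-free beam hardening reduction in x-ray CBCT using the epipolar consistency condition and physical constraints.} Medical Physics 46 (2019): e810--e822.

\end{thebibliography}
\end{document}
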